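\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linktocpage=true]{hyperref}

\newcommand{\sset}{\mathsf{sSet}}
\newcommand{\symset}{\mathsf{Sym}}
\newcommand{\op}{{\operatorname{op}}}
\newcommand{\fplus}{\mathbf{\Upsilon}}
\newcommand{\simpcat}{\mathbf{\Delta}}
\DeclareMathOperator{\id}{id}

\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\title{Partial groups as symmetric sets, via mapping cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}
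\keywords{partial group, partial groupoid, symmetric simplicial set}
\subjclass[2020]{Primary: 18N50, 20N99. Secondary: 20L05, 55U10}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hackney and Lynd identifying partial groupoids with spiny symmetric sets, and partial groups with the reduced ones.
A function between finite ordinals acts on a simplex through a mapping cylinder, which is built one vertex at a time.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

In a partial group in the sense of Chermak \cite{Chermak}, only certain words can be multiplied.
Gonz\'alez \cite{Gonzalez} organized these words into a simplicial set with one vertex and an inversion (see also \cite{BG}).
Allowing any set of vertices gives the \emph{partial groupoids} of Hackney and Lynd \cite{HL}.
Their main theorem trades the inversion for an action of all functions between the sets $[n]=\{0,\dots,n\}$, order-preserving or not.
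A simplicial set with such an action is a \emph{symmetric set}, and it is \emph{spiny} when its simplices are determined by their edges along a spanning tree.

\begin{maintheorem}[Hackney--Lynd]\label{thm A}
Passing to the underlying simplicial set is an isomorphism from the category of spiny symmetric sets to the category of partial groupoids.
It induces an equivalence between reduced spiny symmetric sets and Chermak's partial groups.
\end{maintheorem}

The problem is to make an arbitrary function $\phi\colon[m]\to[n]$ act on an $n$-simplex $x$ of a partial groupoid.
The axioms supply a candidate $Lx$ when $\phi$ is the fold map $[2n]\to[n]$.
The proof in \cite{HL} computes every edge of $Lx$ by cases, encodes simplices as skew-symmetric matrices, and derives a formula for iterated folds in order to show that folds and order-preserving maps generate all functions.
Fullness is then checked on these generators, after showing that simplicial maps respect inversion.
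We know of no other proof; the later accounts \cite{HL2,HLS,Hackney} refer to this one.

The proof given here needs no matrices, formulas for folds, or generators.
In a symmetric set, the simplex
\[
(\phi(0),\dots,\phi(m),0,1,\dots,n)^*x
\]
begins with $\phi^*x$ and ends with $x$, and each of its first $m+1$ vertices is joined to the corresponding vertex of $x$ by an identity edge.
We think of it as a mapping cylinder for $\phi$.
The conditions on its last face and its identity edges make sense in any simplicial set.
In a partial groupoid exactly one simplex satisfies them, as one sees by adding a single vertex at a time, and we can read off $\phi^*x$ from it.

Let $E^n$ be the simplicial set whose $m$-simplices are all functions $[m]\to[n]$; it contains the standard simplex $\Delta^n$.
Cylinders yield the following characterization.

\begin{maintheorem}\label{thm B}
An edgy simplicial set $X$ is a partial groupoid if and only if, for every $n\geq0$, each map $\Delta^n\to X$ extends uniquely to $E^n$.
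\end{maintheorem}

The inverse functor in Theorem~\ref{thm A} is then $X\mapsto\hom(E^\bullet,X)$.
This is a symmetric set by construction and is functorial for all simplicial maps, so neither the relations among the operators nor fullness needs its own calculation.
We also obtain a strengthening of fullness that is announced without proof in \cite{HL} (Corollary~\ref{cor lifting}).

The new argument is in Section~\ref{sec cylinders}, and Section~\ref{sec equivalence} draws the formal conclusions.
Sections~\ref{sec background} and~\ref{sec Chermak} contain the definitions and proofs of the known elementary facts that we use, including Gonz\'alez's dictionary, so no step rests on a citation.
The functor $\hom(E^\bullet,-)$ is standard: it is a right Kan extension, and its simplicial version is the functor $k^!$ of Joyal and Tierney \cite{JT}.

\section{Partial groupoids and symmetric sets}\label{sec background}

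\subsection{Simplices and their edges}
The categories $\simpcat\subset\fplus$ have objects $[n]$ for $n\geq0$, and their morphisms are the order-preserving functions and all functions, respectively.
Presheaves on them form the categories $\sset$ of simplicial sets and $\symset$ of symmetric sets, and $J^*\colon\symset\to\sset$ denotes restriction.
A presheaf is \emph{reduced} if it has exactly one vertex.

\begin{notation}
We identify a function $\phi\colon[m]\to[n]$ with its list of values $(i_0,\dots,i_m)$, and write $x_{i_0\dots i_m}$ for $\phi^*x$.
In a simplicial set the list must be weakly increasing.
The \emph{spine} of an $n$-simplex $x$ is the word $(x_{01},\dots,x_{n-1,n})$, and its \emph{long edge} is $x_{0n}$.
Degenerate edges are called \emph{identities}; an identity is determined by either of its endpoints.
\end{notation}

Set $E^n=J^*\hom_{\fplus}(-,[n])$, and let $\iota_n=(0,\dots,n)$ be the $n$-simplex that generates $\Delta^n\subseteq E^n$.

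\subsection{Partial groupoids}
A simplicial set $X$ is \emph{edgy} if simplices of positive dimension are determined by their spines.
In that case $[f_1|\cdots|f_n]$ denotes the simplex with spine $(f_1,\dots,f_n)$, when there is one.
Let $\tau_n=(n,\dots,0)$.
The opposite $X^\op$ has the same simplices as $X$, with $\alpha\colon[m]\to[n]$ acting as $(\tau_n\alpha\tau_m)^*$.

\begin{definition}[{\cite[\S1.2]{HL}}]
An edgy simplicial set $X$ is a \emph{partial groupoid} if it admits a simplicial map $\nu\colon X^\op\to X$ which is an involution in each degree, fixes the vertices, and whose action $f\mapsto f^\dagger$ on edges satisfies the following.
\begin{itemize}
\item[(L)] For each simplex $x=[f_1|\cdots|f_n]$ with $n\geq1$, there is a simplex
\[
Lx=[f_n^\dagger|\cdots|f_1^\dagger|f_1|\cdots|f_n],
\]
and its long edge is an identity.
\end{itemize}
The morphisms of partial groupoids are all simplicial maps.
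\end{definition}

\subsection{Spiny symmetric sets}
In a symmetric set the edges $x_{ij}$ and $x_{ji}$ determine each other.
Two $n$-simplices $x,y$ \emph{agree along} a tree with vertex set $[n]$ if $x_{ij}=y_{ij}$ for every edge $\{i,j\}$ of the tree.

\begin{definition}[{\cite[\S3]{HL}}]
A symmetric set is \emph{spiny} if for each $n\geq1$ there is a tree $T_n$ with vertex set $[n]$ such that $n$-simplices agreeing along $T_n$ are equal.
\end{definition}

The easy direction of Theorem~\ref{thm A} is the next statement \cite[Proposition~2.6 and Theorem~3.6]{HL}.
We treat the trees by reducing to triangles, much as in \cite[\S3.1]{Hackney}; the formulas for $\nu$ and $L$ are those of \cite{HL}.

\begin{proposition}\label{prop easy}
A symmetric set $Z$ is spiny exactly when $J^*Z$ is edgy, and then $J^*Z$ is a partial groupoid.
\end{proposition}
\begin{proof}
If $J^*Z$ is edgy, take $T_n$ to be the path $0,1,\dots,n$.
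Conversely, let $Z$ be spiny.
The tree $T_2$ is a path, so by permuting vertices we see that $2$-simplices are determined by their spines.
Given $x,y\in Z_n$, apply this to $x_{ijk}$ and $y_{ijk}$: the symmetric relation ``$x_{ij}=y_{ij}$'' on $[n]$ is transitive.
If $n\geq1$ and $x,y$ have the same spine, they therefore agree on all edges.
In particular they agree along $T_n$, so $x=y$.

For $x\in Z_n$ put $\nu(x)=\tau_n^*x$.
This is an involution fixing vertices, and it is a simplicial map from the opposite since $\alpha^*\tau_n^*=\tau_m^*(\tau_n\alpha\tau_m)^*$.
As $x_{ij}^\dagger=x_{ji}$, the simplex $Lx=x_{n,\dots,1,0,1,\dots,n}$ has the spine required by (L), and its long edge is the identity $x_{nn}$.
\end{proof}

\section{Cones and cylinders}\label{sec cylinders}

Throughout this section $X$ is an edgy simplicial set with an involution $\dagger$ of the set $X_1$ satisfying (L).
The rest of $\nu$ is not needed.

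\begin{lemma}\label{lem crossing}
Let $x$ be a simplex of $X$ and $i\leq j\leq k\leq \ell$.
If $x_{ik}$ and $x_{j\ell}$ are identities, then $x_{ij}=x_{k\ell}$.
\end{lemma}
\begin{proof}
Comparing spines gives $x_{ij\ell}=x_{ijj}$ and $x_{ik\ell}=x_{kk\ell}$.
Taking long edges gives $x_{ij}=x_{i\ell}=x_{k\ell}$.
\end{proof}

The following lemma is our only use of (L).
Its uniqueness half is the usual cancellation argument for inverses, as in \cite[Lemma~1.13]{HL}.
A related statement, for sets already known to be symmetric, is that identity edges detect degeneracy \cite[Lemma~7]{HM}.

\begin{lemma}\label{lem cone}
For $x\in X_n$ and $k\in[n]$, there is exactly one $y\in X_{n+1}$ such that $y_{1,\dots,n+1}=x$ and $y_{0,k+1}$ is an identity.
\end{lemma}

We call $y$ the \emph{cone} on $x$ at the vertex $k$.

\begin{proof}
For existence when $k=0$, take $y=x_{0,0,1,\dots,n}$.
When $k>0$, write $x=[f_1|\cdots|f_n]$ and take
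\[
y=(Lx)_{n-k,\,n,\,n+1,\dots,2n}.
\]
Then $y_{1,\dots,n+1}$ has the same spine as $x$, so equals $x$.
The edge $y_{0,k+1}=(Lx)_{n-k,n+k}$ is the long edge of $[f_k^\dagger|\cdots|f_1^\dagger|f_1|\cdots|f_k]=L(x_{0\dots k})$, so is an identity.

For uniqueness, the spine of any such $y$ consists of $g=y_{01}$ followed by the spine of $x$, so it suffices to determine $g$.
Let $f=x_{0k}$, so that $y_{0,1,k+1}=[g|f]$, and consider
\[
w=L[g|f]=[f^\dagger|g^\dagger|g|f].
\]
The edges $w_{13}$ and $w_{24}$ are the long edges of $L[g]$ and $[g|f]$, so both are identities.
Lemma~\ref{lem crossing} gives $g^\dagger=w_{12}=w_{34}=f$, and hence $g=f^\dagger$.
\end{proof}

\begin{definition}
Let $x$ be an $n$-simplex of any simplicial set and $\phi\colon[m]\to[n]$ a function.
Name the elements of $[m+n+1]$ by
\[
0<\dots<m<0'<\dots<n'.
\]
A \emph{$\phi$-cylinder on $x$} is an $(m+n+1)$-simplex $y$ such that $y_{0'\dots n'}=x$ and $y_{i,\phi(i)'}$ is an identity for each $i\in[m]$.
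Its \emph{top} is the $m$-simplex $y_{0\dots m}$.
\end{definition}

Simplicial maps preserve identities, so they preserve cylinders and their tops.

\begin{example}\label{ex universal}
In $E^n$, the list $(\phi(0),\dots,\phi(m),0,\dots,n)$ is a $\phi$-cylinder on $\iota_n$ whose top is $\phi$.
\end{example}

\begin{proposition}\label{prop extension}
For each $x\in X_n$ there is exactly one simplicial map $\hat x\colon E^n\to X$ with $\hat x(\iota_n)=x$.
\end{proposition}
\begin{proof}
To give a $\phi$-cylinder on $x$ is to start from $x$ and adjoin the vertices $i=m,m-1,\dots,0$ in turn, each time forming a cone at the vertex $\phi(i)'$ on the simplex built so far.
By Lemma~\ref{lem cone} there is thus exactly one $\phi$-cylinder $y$ on $x$.
Define $\hat x(\phi)$ to be its top.
By Example~\ref{ex universal}, any simplicial map $E^n\to X$ sending $\iota_n$ to $x$ must be given by this rule.

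If $\alpha\colon[\ell]\to[m]$ is order-preserving, then $y_{\alpha(0),\dots,\alpha(\ell),0',\dots,n'}$ is a $\phi\alpha$-cylinder on $x$ with top $\alpha^*\hat x(\phi)$.
Hence $\hat x(\phi\alpha)=\alpha^*\hat x(\phi)$, and $\hat x$ is simplicial.

Finally, let $y$ be the $\iota_n$-cylinder on $x$, so that every $y_{ii'}$ is an identity.
If $n=0$, then $y_0=y_{0'}=x$.
Otherwise Lemma~\ref{lem crossing} gives $y_{i-1,i}=y_{(i-1)',i'}=x_{i-1,i}$ for $1\leq i\leq n$, so the top of $y$ has the same spine as $x$.
In both cases $\hat x(\iota_n)=x$.
\end{proof}

\section{Partial groupoids as symmetric sets}\label{sec equivalence}

A function $[m]\to[n]$ induces a simplicial map $E^m\to E^n$ by composition.
We therefore have a functor
\[
K\colon\sset\to\symset,\qquad (KX)_n=\hom_{\sset}(E^n,X).
\]
It comes with natural maps of simplicial sets and of symmetric sets, respectively,
\begin{align*}
\varepsilon_X&\colon J^*KX\to X, & F&\mapsto F(\iota_n),\\
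\eta_Z&\colon Z\to KJ^*Z, & z&\mapsto(\phi\mapsto\phi^*z),
\end{align*}
and $\varepsilon_{J^*Z}(\eta_Z(z))=z$.
The extension property in Theorem~\ref{thm B} says precisely that $\varepsilon_X$ is an isomorphism.

\begin{proof}[Proof of Theorem~\ref{thm B}]
If $X$ is a partial groupoid, then $\varepsilon_X$ is an isomorphism by Proposition~\ref{prop extension}.
If $X$ is edgy and $\varepsilon_X$ is an isomorphism, then $X\cong J^*KX$ is a partial groupoid by Proposition~\ref{prop easy}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm A}, first assertion]
If $X$ is a partial groupoid, then $\varepsilon_X$ is an isomorphism, so $J^*KX$ is edgy and $KX$ is spiny.
If $Z$ is spiny, then $J^*Z$ is a partial groupoid, so $\varepsilon_{J^*Z}$ is bijective in each degree, and hence so is its section $\eta_Z$.
Thus $J^*$ and $K$ restrict to inverse equivalences between the two categories.

This restriction of $J^*$ is also bijective on objects.
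Transporting the action on $KX$ along $\varepsilon_X$ gives a spiny $Z$ with $J^*Z=X$.
If also $J^*Z'=X$, then by fullness $\id_X$ is a map of symmetric sets $Z\to Z'$, which means that $Z=Z'$.
\end{proof}

The following is the strengthening mentioned after \cite[Lemma~4.5]{HL}.

\begin{corollary}\label{cor lifting}
If $W$ is any symmetric set and $Z$ is spiny, then every simplicial map $F\colon J^*W\to J^*Z$ is a map of symmetric sets.
\end{corollary}
\begin{proof}
For $w\in W_n$, the simplicial maps $E^n\to J^*Z$ given by $\phi\mapsto F(\phi^*w)$ and $\phi\mapsto\phi^*F(w)$ agree on $\iota_n$.
They are equal by Proposition~\ref{prop extension}.
\end{proof}

\section{Partial groups as reduced symmetric sets}\label{sec Chermak}

It remains to match reduced partial groupoids with Chermak's definition.
This is \cite[Theorem~4.8]{Gonzalez}, which \cite{HL} quotes; we include the verification for completeness.

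\begin{definition}[{\cite[Definition~2.1]{Chermak}}]
A \emph{partial group} is a nonempty set $M$ with an involution $f\mapsto f^\dagger$, a set $D$ of words in $M$, and a function $\Pi\colon D\to M$ such that:
\begin{itemize}
\item[(P1)] $M\subseteq D$, and $uv\in D$ implies $u,v\in D$;
\item[(P2)] $\Pi$ is the identity on $M$;
\item[(P3)] if $uvw\in D$, then $u\,\Pi(v)\,w\in D$ and $\Pi(u\,\Pi(v)\,w)=\Pi(uvw)$;
\item[(P4)] if $w\in D$, then $w^\dagger w\in D$ and $\Pi(w^\dagger w)=\Pi(\varnothing)$.
\end{itemize}
Here words may be empty, juxtaposition is concatenation, and $(f_1,\dots,f_n)^\dagger=(f_n^\dagger,\dots,f_1^\dagger)$.
A \emph{homomorphism} is a function $M\to M'$ which, applied letter by letter, carries $D$ into $D'$ and commutes with the products.
\end{definition}

\begin{proposition}[Gonz\'alez]\label{prop Gonzalez}
Partial groups and reduced partial groupoids form equivalent categories.
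\end{proposition}
\begin{proof}
For a word $w=(f_1,\dots,f_n)$ and $0\leq i\leq j\leq n$, put $w[i,j]=(f_{i+1},\dots,f_j)$.
Given a partial group $M$, let $BM_n$ be the set of words of length $n$ in $D$, and for order-preserving $\alpha\colon[m]\to[n]$ set
\begin{equation}\label{eq nerve}
\alpha^*w=\bigl(\Pi(w[\alpha(t-1),\alpha(t)])\bigr)_{1\leq t\leq m}.
\end{equation}
By (P1) and repeated use of (P3), this word lies in $D$ and $\Pi((\alpha^*w)[i,j])=\Pi(w[\alpha(i),\alpha(j)])$.
Hence $\beta^*\alpha^*=(\alpha\beta)^*$, while $\id^*=\id$ by (P2).
So $BM$ is a reduced simplicial set in which $w$ has spine $w$ and long edge $\Pi(w)$.
It is edgy and satisfies (L) by (P4), so it is a partial groupoid by Proposition~\ref{prop extension} and Theorem~\ref{thm B}.

Homomorphisms commute with \eqref{eq nerve}.
Conversely, a simplicial map $BM\to BM'$ preserves spines and long edges, so it is given letter by letter by a homomorphism.
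Thus $B$ is a fully faithful functor.

Now let $X$ be a reduced partial groupoid.
Let $M=X_1$ with its involution, let $D$ be the set of spines of simplices (the vertex has empty spine), and let $\Pi$ send the spine of a simplex to its long edge.
If $w$ is the spine of $x\in X_n$, then $w[i,j]$ is the spine of $x_{i\dots j}$ and has product $x_{ij}$.
This gives (P1) and (P2).
The simplex $x_{0,\dots,i,j,\dots,n}$ gives (P3) for the subword $w[i,j]$, and (L) gives (P4).
By \eqref{eq nerve}, taking spines is an isomorphism $X\to BM$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm A}, second assertion]
Since $J^*$ does not change the set of vertices, it identifies reduced spiny symmetric sets with reduced partial groupoids.
Now apply Proposition~\ref{prop Gonzalez}.
\end{proof}

\begin{remark}
Hackney and Lynd go on to show that both categories are reflective in $\symset$, and so are complete and cocomplete.
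For the existence of the reflections, the standard argument underlying \cite[Remark~5.13]{HL} suffices.
Call a congruence on a symmetric set $W$ \emph{closed} if simplices of positive dimension with equivalent spines are equivalent, that is, if the quotient is spiny.
Intersections of closed congruences are closed, and so is the kernel of any map to a spiny symmetric set.
The quotient by the least closed congruence is therefore the reflection of $W$.
In the reduced case, replace $W$ by $W\amalg\ast$ and use only congruences that identify all vertices.
\end{remark}

\end{document}
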